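\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\begin{center}
{\Large \bf Leptonic CP violation from finite groups:\\[2mm]
three series and thirty-three exceptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A generalized reflection symmetry of the neutrino mass matrix relates the CP-violating phases to the mixing angles, but its own parameters are free. They become fixed if the reflection belongs to a finite group together with a symmetry that distinguishes the charged leptons. We find all reflections with this property, with no restriction on the order of the group or on the representation of the three lepton doublets. Up to rephasing, permutation of flavors and complex conjugation, there are three infinite series and exactly 33 isolated solutions. We derive the resulting relations among the Dirac and Majorana phases. We also consider mass matrices with two reflections, that is, with a $Z_2\times CP$ symmetry. Among all finite groups, only one family of such mixing matrices is compatible with the present data, and it requires $\sin^2\theta_{12}>0.316$.
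\end{abstract}

\section{Introduction}

The lepton mixing angles are now well measured, while the Dirac phase $\delta$ is known poorly and the Majorana phases $\phi_2$, $\phi_3$ not at all \cite{nufit}. A symmetry that combines CP with a change of flavor can predict all three phases. The best known example is the $\mu-\tau$ reflection \cite{mutau}, which makes $\theta_{23}$ and $\delta$ maximal. Farzan and Smirnov \cite{FS} generalized it to a transformation with the matrix
\be
P=U_{23}(\tilde\theta)\,\diag(1,1,e^{i\phi})\,U_{23}^T(\tilde\theta),
\label{FS}
\ee
which allows any $\delta$ and gives $\phi_2=0$, $\phi_3=2\delta$ modulo $\pi$. Chen, Ding, Gonz\'alez-Canales and Valle \cite{CDGV} showed that such a symmetry fixes the product $\sin2\theta_{23}|\sin\delta|$. They suggested that a finite group might determine its value, and left this question open.

Which values can a finite group select? Which reflections other than (\ref{FS}) can it contain? Can the neutrino mass matrix still have more than one of them?

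Partial answers exist within the framework of combined flavor and CP symmetries \cite{FHZ}.

1) A single reflection, together with an abelian symmetry of the charged leptons, has been studied for $S_4$ \cite{LuDing} and for the series $\Delta(6n^2)$ \cite{Delta}. Reflections have also been sorted by their texture zeros, with the remaining parameters left free \cite{zeros}.

2) For two reflections ($Z_2\times CP$), Yao and Ding \cite{YaoDing} scanned by computer the groups of order below 2000 that have a faithful irreducible triplet and a class-inverting automorphism. The columns fixed by a $Z_2$ have been surveyed for many groups \cite{JP}, and the known patterns have been compared with the first JUNO data \cite{DLLP,Dutta}.

3) A classification valid for all finite groups was obtained by Fonseca and Grimus \cite{FG} and extended to include CP in \cite{CYD}. It assumes that the group contains the whole Klein symmetry of the neutrino mass matrix, which corresponds to four reflections.

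To our knowledge, no result for all finite groups is available in the first two cases. In this paper we obtain one in each. In sec.~2 we describe a reflection by three rephasing invariants. In sec.~3 we state the classification and reduce it to five types of groups, which are treated in secs.~4 and 5. In sec.~6 we derive the predictions for the phases. Sec.~7 deals with two reflections, and sec.~8 contains our conclusions.

\section{Rephasing invariants and criteria for a reflection symmetry}

We consider three Majorana neutrinos with distinct nonzero masses. In the flavor basis $U^Tm_\nu U=D\equiv\diag(m_1,m_2,m_3)$. Up to phases of the rows, $U$ is the standard mixing matrix multiplied by $\diag(1,e^{i\phi_2/2},e^{i\phi_3/2})$. We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

The mass term is invariant under $\nu\to X\nu^c$, with unitary $X$, if $X^Tm_\nu X=m_\nu^*$. For $W=U^\dagger XU^*$ this reads $DW=W^*D$, so $W$ is real and diagonal. Thus, as is well known \cite{CLD},
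\be
X=U\,\diag(\eta_1,\eta_2,\eta_3)\,U^T,\qquad \eta_i=\pm1 .
\label{XU}
\ee
Since $X$ is symmetric, the antiunitary operator $\Theta v=Xv^*$ satisfies $\Theta^2=1$. We call any such operator a reflection.

The quantities
\be
x_e=|X_{\mu\tau}|^2,\qquad x_\mu=|X_{e\tau}|^2,\qquad x_\tau=|X_{e\mu}|^2
\ee
are rephasing invariant. From now on $(\alpha,\beta,\gamma)$ denote three different flavors. The triple $x$ carries the same information as $d_\alpha\equiv|X_{\alpha\alpha}|^2=1-x_\beta-x_\gamma$. Hence $m_\nu$ has a reflection with given $x$ if and only if, for some signs $\eta_i$,
\be
\Big|\sum_i\eta_iU_{\alpha i}^2\Big|^2=1-x_\beta-x_\gamma ,\qquad \alpha=e,\mu,\tau .
\label{sumrules}
\ee

Let us show that $x$ determines the reflection. Every $X$ can be rephased to
\be
X=1+(e^{2i\psi}-1)\,nn^T,\qquad x_\gamma=4n_\alpha^2n_\beta^2\sin^2\psi ,
\label{normal}
\ee
with a real unit vector $n$. There are two cases.

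1) If one off-diagonal element vanishes, orthogonality of the rows forces a second one to vanish. We then call $X$ a {\it block} reflection. Its $2\times2$ block can be rephased to have $e^{i\psi}\cos\psi$ on the diagonal and $ie^{i\psi}\sin\psi$ off it. This is (\ref{normal}) with $n=(0,1,1)/\sqrt2$, up to a permutation.

2) Otherwise we make the off-diagonal elements positive and write $X=\Delta+c\,nn^T$, with diagonal $\Delta$ and $c,n_\alpha>0$. Orthogonality of the rows gives $\Delta_\alpha+\Delta_\beta^*+c=0$ for all $\alpha\ne\beta$. So $\Delta$ is a multiple of the unit matrix, and removing an overall phase gives (\ref{normal}). Here $n_\alpha^2\propto1/x_\alpha$.

In both cases $x$ fixes $n$ and $\sin^2\psi$, and therefore fixes $X$ up to rephasing and complex conjugation. Notice that (\ref{FS}) is the special case $n_e=0$ of (\ref{normal}).

\section{Reflections allowed by finite groups}

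Let $G_\ell$ be a group of diagonal unitary matrices under which the three flavors transform differently. It plays the role of the residual symmetry of the charged leptons. We call $x$ {\it admissible} if, for some such $G_\ell$, the group generated by $G_\ell$ and $\Theta$ is finite.

Overall phases do not affect $x$, so groups and orders of elements are understood modulo phases. A group that is finite in this sense becomes finite in the ordinary sense when the matrices of its generators are normalized to unit determinant. We use the notation
\be
\omega=e^{2\pi i/3},\qquad g_\pm=\frac{1\pm\sqrt5}{2},\qquad
\lambda=\frac{-1+i\sqrt7}{2},\qquad \sigma_k=4\sin^2\frac{k\pi}{7},
\ee
and $g$ stands for either of $g_\pm$.

\subsection{The classification}

We will prove the following statement. {\it A triple $x$ is admissible if and only if, up to a permutation, it is one of the 33 triples of Table~\ref{main} or belongs to one of the series}
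\begin{align}
{\rm A}:&\quad x=(\sin^2\pi p,\,0,\,0),\nonumber\\
{\rm B}:&\quad x=\tfrac49\sin^2\pi p\;(1,1,1),\label{series}\\
{\rm C}:&\quad x_k=\tfrac19\big|1+\omega^ke^{2\pi ip}+\omega^{2k}e^{2\pi ip'}\big|^2,\quad k=0,1,2,\nonumber
\end{align}
{\it with rational $p$ and $p'$.}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|c|}
\hline
Group & Triples $x$ & Number\\ \hline
${\bf 1}\oplus{\bf 2}$ &
$(\frac13,0,0)$,\quad $(\frac23,0,0)$,\quad $(\frac{1+g}3,0,0)$,\quad $(\frac{2+g}5,0,0)$ & 6\\ \hline
$S_4$ & $\frac14(1,2,2)$ & 1\\ \hline
$A_5$ & $\frac14(1,g_+^2,g_-^2)$,\quad $\frac19(2+3g,2,2)$,\quad $\frac15(1+g,2,2)$ & 5\\ \hline
$\Sigma(216)$ & $\frac18(3,3+\sqrt3,3-\sqrt3)$,\quad $\frac18(1,3+\sqrt3,3-\sqrt3)$, & 4\\
 & $\frac49(\sin^2\frac\pi9,\sin^2\frac{2\pi}9,\sin^2\frac{4\pi}9)$,\quad $\frac1{12}(2,3,6)$ & \\ \hline
$\Sigma(168)$ & $\frac19(4,1,1)$,\quad $\frac1{18}(2,5+\sqrt{21},5-\sqrt{21})$,\quad $\frac14(2,1,1)$, & 6\\
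 & $\frac18(1,3+\sqrt7,3-\sqrt7)$,\quad $\frac14(1,1,1)$,\quad $\frac17(\sigma_1,\sigma_2,\sigma_3)$ & \\ \hline
$\Sigma(360)$ & $\frac19(5-g,2-g,2-g)$,\quad $\frac19(2+2g,2-g,2-g)$, & 11\\
 & $\frac14(1+g,1,1)$,\quad $\frac18(2-g,\,2+g+\sqrt3g,\,2+g-\sqrt3g)$, & \\
 & $\frac15(2,1,1)$,\quad $\frac1{10}(2,\,4-g+\sqrt{9-3g},\,4-g-\sqrt{9-3g})$ & \\ \hline
\end{tabular}
\caption{The isolated admissible reflections and groups that realize them. An entry containing $g$ counts twice. The first row comes from the binary octahedral and icosahedral groups acting on two flavors.}
\label{main}
\end{table}

The three series and the $S_4$ entry come from groups of the kind studied in \cite{LuDing,Delta}, and we do not claim them as new. What we add is the rest of the table and the proof that nothing else exists.

No entry of the table belongs to a series. Indeed, $4x_\alpha$ is an algebraic integer in series A, and $9x_\alpha$ is one in B and C. The first property fails for the six block entries. The second fails for the only entry with equal components, and for the three entries whose components sum to 1, as they do in C.

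\subsection{Five types of groups \label{types}}

We use the classical list of finite subgroups of $SU(3)$ \cite{Blichfeldt}. Modulo phases, an irreducible finite group either permutes three orthogonal axes transitively, or is conjugate to one of
$$\Sigma(36),\ \ \Sigma(72),\ \ \Sigma(216),\ \ A_5,\ \ \Sigma(168)=PSL(2,7),\ \ \Sigma(360)=PSL(2,9).$$
In the first three, the largest normal 3-subgroup is the image of $\Delta(27)$, generated by $\diag(1,\omega,\omega^2)$ and the cyclic permutation. In the last three, the trace of an element of unit determinant is, up to a power of $\omega$ \cite{atlas},
\be
\begin{array}{c|cccccc}
{\rm order}&1&2&3&4&5&7\\ \hline
{\rm trace}&3&-1&0&1&g_+,\,g_-&\lambda,\,\lambda^*
\end{array}
\label{chars}
\ee
There are two classes of order 5 and two of order 7. The groups $A_5$ and $\Sigma(168)$ are themselves subgroups of $SU(3)$, with exactly these traces. The preimage of $\Sigma(360)$ in $SU(3)$ is the perfect triple cover of $A_6$.

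Let $\Gamma$ be any finite group containing $G_\ell$ and $\Theta$, and let $G$ be its unitary subgroup. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma$ leaves a flavor axis invariant.
\item[(b)] $\Gamma$ permutes the axes of an orthonormal basis $f_0,f_1,f_2$.
\item[(c)] In some basis, $\Gamma$ is generated by the real icosahedral rotations and the complex conjugation $K$.
\item[(d)] $\Gamma$ normalizes $\Delta(27)$.
\item[(e)] $G=PSL(2,q)$ and $\Gamma=PGL(2,q)$, with $q=7$ or $9$.
\end{itemize}
To see this, we go through the list, using the fact that $\Theta$ normalizes $G$.

1) Let $G$ be reducible. Its invariant axes are flavor axes, since $G_\ell$ has no others, and there are one or three of them. The involution $\Theta$ permutes them and so fixes one. This is (a).

2) Let $G$ be irreducible and permute three axes, and let $H$ be the subgroup inducing even permutations. The elements inducing a 3-cycle have order 3 and generate $H$. So $H$ is generated by all elements of order 3 in $G$, and $\Theta$ normalizes it. The commutator subgroup of $H$ is diagonal and invariant under cyclic permutation. If it is nontrivial, it distinguishes the three axes. Then $\Theta$ permutes them, which is (b). If it is trivial, the diagonal elements commute with a 3-cycle up to a phase and are powers of $\diag(1,\omega,\omega^2)$. Irreducibility requires $|G|\ge9$, so $H$ is the image of $\Delta(27)$. This is (d).

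3) The groups $\Sigma(36)$, $\Sigma(72)$, $\Sigma(216)$ give (d) directly.

4) For $G=A_5$, the unitary operator $\Theta K$ normalizes $G$. An outer automorphism would exchange the traces $g_\pm$, so by Schur's lemma $\Theta K\in G$. This is (c).

5) Conjugation by $\Theta$ complex conjugates traces. For $\Sigma(168)$ it exchanges $\lambda$ and $\lambda^*$, so it is outer and $\Gamma=PGL(2,7)$. For $\Sigma(360)$ it inverts the center of the triple cover, so it is again outer. It also preserves both classes of order 5. Of the three extensions $S_6$, $M_{10}$ and $PGL(2,9)$ of $A_6$, only the last does so \cite{atlas}. This is (e).

We also need a property of $G_\ell$: it contains either an element $T$ with three distinct eigenvalues, or the Klein group of diagonal sign matrices. Suppose there is no such $T$. After relabeling, $G_\ell$ contains $\diag(a,1,1)$ and $\diag(1,b,1)$ with $a,b\ne1$. Both matrices $\diag(a,b^{\pm1},1)$ must be degenerate, which gives $a=b=-1$.

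\section{The infinite series}

\subsection{One invariant flavor \label{block}}

In case (a), let the invariant flavor be $e$, so that $x=(x_e,0,0)$. The group acts by orthogonal transformations on the Bloch sphere of the $\mu-\tau$ system. The elements of $G_\ell$ are rotations about the polar axis $\vec z$, not all trivial. The operator $\Theta$ is a mirror reflection with some unit normal $\vec k$. It sends $\vec z$ to $\vec z\,'=\vec z-2(\vec k\cdot\vec z)\vec k$, so
\be
x_e=\tfrac12(1-\vec z\cdot\vec z\,')=(\vec k\cdot\vec z)^2 .
\ee
Multiplying the improper transformations by $-1$, we get a finite rotation group in which $\vec z$ is a rotation axis and $\vec k$ is the axis of a half-turn.

If $\vec z$ has even order, the product of the two half-turns has finite order. The angle between the axes is then a rational multiple of $\pi$, which is series A. An axis of odd order in a cyclic or dihedral group gives $x_e=0$. The threefold axes of the cube and the threefold and fivefold axes of the icosahedron remain:
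\be
(\vec k\cdot\vec z)^2=\left\{
\begin{array}{ll}
0,\ 1/3,\ 2/3 & \mbox{cube},\\
0,\ 1/3,\ (1+g)/3 & \mbox{icosahedron, threefold},\\
0,\ (2+g)/5 & \mbox{icosahedron, fivefold}.
\end{array}\right.
\label{axes}
\ee
For the icosahedron one may take $\vec z\propto(1,1,1)$ or $(0,1,g_+)$, with $\vec k$ a cyclic permutation of $(1,0,0)$ or $(g_+,\pm1,\pm g_-)/2$.

Conversely, each of these configurations generates a finite group. A rotation by $2\pi/m$ lifts to $\diag(1,e^{i\pi/m},e^{-i\pi/m})$, which distinguishes the flavors. So the admissible block reflections are exactly series A and the first row of Table~\ref{main}. Block reflections can be disregarded in the remaining cases.

\subsection{Permutations of three axes \label{monomial}}

In case (b), the permutations induced by the abelian group $G_\ell$ form a group of order 1, 2 or 3.

1) If the order is 1, the $f_l$ are the flavor states, and $X$ is a block reflection.

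2) If the order is 2, the flavor states can be taken as $f_0$ and $(f_1\pm f_2)/\sqrt2$. Unless $X$ is a block reflection, $\Theta$ exchanges the axis $f_0$ with one of the other two and fixes the third. This gives $x=(1,2,2)/4$, which is realized by signed permutation matrices.

3) If the order is 3, we choose phases so that some $T\in G_\ell$ acts as $Tf_l=f_{l+1}$. The flavor states are $e_k=\sum_l\omega^{kl}f_l/\sqrt3$. If $\Theta$ exchanges two axes, we can write $\Theta f_0=e^{i\phi}f_0$ and $\Theta f_{1,2}=f_{2,1}$. Then
\be
X_{jk}=\delta_{jk}+\tfrac13(e^{i\phi}-1).
\label{XB}
\ee
The element $(T\Theta)^2=\diag(e^{-i\phi},e^{i\phi},1)$ has finite order, so this is series B. If instead $\Theta f_l=e^{i\xi_l}f_l$, then
\be
X_{jk}=\tfrac13\sum_le^{i\xi_l}\omega^{-(j+k)l}.
\ee
The element $T\Theta T^{-1}\Theta=\diag(e^{i(\xi_{l-1}-\xi_l)})$ has unit determinant and finite order, so this is series C.

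Conversely, if the phases are roots of unity, $T$ and $\Theta$ generate a finite group. All members of B and C are therefore admissible.

\section{The exceptional groups}

\subsection{Icosahedral group}

In case (c), $\Theta=RK$, where $R$ is the identity or a half-turn about an axis $\vec k$. The identity gives a block reflection.

If $G_\ell$ is the Klein group, the flavor axes are the coordinate axes and $x_\gamma=4k_\alpha^2k_\beta^2$. The only nonzero result is $(1,g_+^2,g_-^2)/4$.

If $T$ is a rotation of order 3 or 5 about $\vec z$, the flavor states are $\vec z$ and the two circular vectors orthogonal to it, which $K$ exchanges. With $c=(\vec k\cdot\vec z)^2$ we find
\be
x=\big(c^2,\ 2c(1-c),\ 2c(1-c)\big).
\ee
The possible $c$ are listed in (\ref{axes}). The value $c=1/3$ gives $(1,4,4)/9$, which belongs to series C. The irrational values give the other four $A_5$ entries.

\subsection{Invariants from traces}

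In cases (d) and (e) we determine $x$ from traces. The idea of reading off mixing moduli from traces of products of residual symmetries is due to Hernandez and Smirnov \cite{HS}. Here we adapt it to an antiunitary generator.

Let $T=\diag(t_e,t_\mu,t_\tau)$ have distinct eigenvalues and unit determinant. Define
\be
r=\tr(T\Theta)^2,\qquad r'=\tr(T^2\Theta)^2,\qquad s=\tr(T\Theta T^{-1}\Theta).
\ee
These are traces of elements of $SU(3)$, and $r$, $r'$ are real. Since $r=\tr(TXT^*X^*)$ and $s=\tr(TXTX^*)$, the numbers $w_\gamma=|t_\alpha-t_\beta|^2x_\gamma$ satisfy
\be
\sum_\gamma w_\gamma=3-r,\qquad \sum_\gamma t_\gamma^*w_\gamma=s-\tr T^2 .
\label{master}
\ee
Three distinct points of a circle are not collinear, so these equations determine $x$. For $T$ of order 3,
\be
x_\gamma=\tfrac19\big[3-r+2\,\re(t_\gamma s)\big].
\label{o3}
\ee
For $T$ of order $m=4$ or $5$, we label the flavors $0,\pm$ by the eigenvalues $1,e^{\pm2\pi i/m}$. We also apply the first equation in (\ref{master}) to $T^2$. For $m=4$ the result is
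\be
x_0=\frac{3+r'-2r}8,\qquad x_\pm=\frac{3-r'\mp2\,\im s}8,\qquad \re s=\frac{1+r'}2-r .
\label{o4}
\ee
For $m=5$ it is
\begin{gather}
x_0+(x_++x_-)=\frac{6-r-r'}5,\qquad x_0-(x_++x_-)=\frac{r'-r}{\sqrt5},\nonumber\\
(x_+-x_-)^2=\frac{4(\im s)^2}{5(3-g_+)},\qquad
\re s=1-\frac{\sqrt5}2(r-1)+\frac{r'-1}{2g_+}.
\label{o5}
\end{gather}
In these two cases $r$, $r'$ and $|s|$ fix $x$ up to a permutation.

The traces will be found from $2\times2$ matrices over a finite field. Let $\hat T$ have determinant 1 and trace $t$, and let $\hat\Theta$ be invertible and traceless. Put $z=(\tr\hat T\hat\Theta)^2/\det\hat\Theta$. The Cayley--Hamilton theorem and Fricke's trace identity give
\be
\frac{\tr\big[(\hat T\hat\Theta)^2\big]}{\det\hat\Theta}=z-2,\qquad
\tr(\hat T\hat\Theta\hat T^{-1}\hat\Theta^{-1})=t^2+z-2 .
\label{fricke}
\ee
Replacing $\hat T$ by $\hat T^2$ replaces $z$ by $t^2z$.

\subsection{Normalizer of $\Delta(27)$ \label{hess}}

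The unitary and antiunitary normalizer of $\Delta(27)$ is the extended Clifford group in dimension three. We use the following known facts about it \cite{appleby}.

It is the group of all affine maps of the plane over the field $\mathbb F_3$. The translations come from $\Delta(27)$, and the antiunitary elements are those whose linear part has determinant $-1$. Each of the four directions in the plane corresponds to an eigenbasis of translations. Vectors from different bases have squared overlap $1/3$.

The nine point reflections are Hermitian matrices $\Pi_a=1-2v_av_a^\dagger$. Their axes $v_a$ are the vectors $(f_k-\omega^mf_l)/\sqrt2$, with mutual squared overlaps $1/4$. The $\Pi_a$ form a basis of the $3\times3$ matrices, and conjugation permutes them like the points $a$. Hence, for a unitary element, $|{\rm trace}|^2$ equals the number of fixed points.

Finally, an element whose linear part has order 6 is conjugate to $T_6^{\pm1}$. Here $T_6$ is $\diag(1,\omega,\omega)$ times the exchange of $f_1$ and $f_2$.

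The unitary subgroup contains no Klein group, because its Sylow 2-subgroup is the quaternion group. So $G_\ell$ contains an element $T$ with distinct eigenvalues. Let $\hat T$ and $\hat\Theta$ be the linear parts of $T$ and $\Theta$. If they have a common invariant direction, $T$ and $\Theta$ generate a group of type (b). We assume that they have none, so that $\hat T$ has order 4, 3 or 6.

A matrix of determinant $-1$ over $\mathbb F_3$ has order 2 if it is traceless, and order 8 otherwise. Thus $(T\Theta)^2$ is a translation if $z=0$ and has order 4 if $z\ne0$. Excluding $r=3$, which means $x=0$, we have $r=0$ or $r=1$ respectively.

1) $\hat T$ has order 4. Then $T^2=\Pi_a$ for some $a$, and $(T^2\Theta)^2$ is a translation. If $\Theta$ fixes $a$, then $r'=3$ and $X$ is a block reflection. Otherwise $r'=0$. The commutator of $\hat T$ and $\hat\Theta$ lies in the quaternion group. It is not 1, since $\hat T$ does not preserve the eigendirections of $\hat\Theta$. So the commutator of $T$ and $\Theta$ has one fixed point and $|s|=1$. Eq.~(\ref{o4}) gives $\re s=\pm1/2$ and
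\be
x=\tfrac18(3-2r,\ 3+\sqrt3,\ 3-\sqrt3),\qquad r=0,1 .
\ee
Both values occur: take $\hat T=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\hat\Theta=\left(\begin{smallmatrix}1&r\\0&-1\end{smallmatrix}\right)$, with the fixed line of $\Theta$ missing $a$.

2) $\hat T$ has order 3. We may take $\hat T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\hat\Theta_{21}\ne0$, so that $z=-1$ and $r=1$. The element $T$ also has order 3. An example with distinct eigenvalues is $\diag(1,\omega,\omega)$ times the cyclic permutation. By (\ref{fricke}), the linear part of the commutator has trace $-2$. It is not $-1$, because $t\ne0$, so it has order 6. Since $T_6$ has trace 1 and determinant $-\omega^2$, we get $s^3=-\omega^{\pm1}$. Eq.~(\ref{o3}) gives
\be
x=\tfrac49\big(\sin^2\tfrac\pi9,\ \sin^2\tfrac{2\pi}9,\ \sin^2\tfrac{4\pi}9\big).
\ee

3) $\hat T$ has order 6. We may take $T=T_6$, with flavor states $e_0=f_0$ and $e_\pm=(f_1\pm f_2)/\sqrt2$. The operator $\Theta$ sends the basis $f_l$ to a different one of the four bases, so $d_0=1/3$. The state $e_-$ is one of the $v_a$. If $\Theta$ fixes $a$, then $X$ is a block reflection. Otherwise $d_-=1/4$. The element $|X_{0-}|^2$ is the weight of $f_0$ in some $v_b$, which is 0 or $1/2$. The value 0 would force $d_0=1$ or $d_-=1$. Unitarity then gives $x=(2,3,6)/12$, up to a permutation.

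\subsection{The groups $\Sigma(168)$ and $\Sigma(360)$ \label{pgl}}

In case (e), $T$ is represented by $\hat T\in SL(2,q)$, and $\Theta$ by a traceless $\hat\Theta$ whose determinant is not a square in $\mathbb F_q$. So $z$ is zero or a nonsquare. If $z=0$, then $r=3$ and $x=0$.

Every nonsquare occurs for every $t$. To see this, take
$\hat T=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ and
$\hat\Theta=\left(\begin{smallmatrix}a&b\\ ta+b-1&-a\end{smallmatrix}\right)$.
Then $1/z=b-a^2-tab-b^2$. For $t^2=4$ this clearly takes all values. For $t^2\neq4$ it is, after a shift, a nondegenerate binary quadratic form plus a constant, and again takes all values.

The order of an element is read off from its $2\times2$ trace:
\begin{itemize}
\item For $q=7$, the traces $0,\pm1,\pm3,\pm2$ correspond to orders 2, 3, 4, and 7 or 1. The nonsquares are $3,5,6$.
\item For $q=9$, write $\mathbb F_9=\mathbb F_3(j)$ with $j^2=-1$. The traces $0,\pm1,\pm j$ correspond to orders 2, 3 or 1, and 4. The traces $\pm(1+j)$ and $\pm(1-j)$ give the two classes of order 5. We choose the sign of $j$ so that they correspond to $g_+$ and $g_-$ respectively. The nonsquares are $\pm1\pm j$.
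\end{itemize}
Eqs.~(\ref{fricke}) and (\ref{chars}) now give $r$, $r'$ and $s$, the last up to a power of $\omega$ and complex conjugation. For $T$ of order 3 this ambiguity only permutes the flavors. For orders 4 and 5, $\re s$ is fixed by (\ref{o4}) and (\ref{o5}). All cases are collected in Table~\ref{tabpgl}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|ccc|l|}
\hline
$q$ & order of $T$ & $t^2$ & $z$ & $r$ & $r'$ & $s$ & $x$\\ \hline
7&3&1&3&0& &$3$ or $\lambda$& series A or C\\
 & & &5&1& &$1$& $(4,1,1)/9$\\
 & & &6&1& &$\lambda$& $(2,\,5\pm\sqrt{21})/18$\\ \cline{2-8}
 &4&2&3&0&1&$1$& $(2,1,1)/4$\\
 & & &5&1&0&$\lambda$& $(1,\,3\pm\sqrt7)/8$\\
 & & &6&1&1&$0$& $(1,1,1)/4$\\ \cline{2-8}
 &7&4&5&1& &$-1$& $(\sigma_1,\sigma_2,\sigma_3)/7$\\ \hline
9&3&1&$1\mp j$&$g_\pm$& &$1$& $(5-g,2-g,2-g)/9$\\
 & & &$-1\pm j$&1& &$g_\pm$& $(2+2g,2-g,2-g)/9$\\ \cline{2-8}
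 &4&$-1$&$1\pm j$&$g_\mp$&1&$g_\pm$& $(1+g,1,1)/4$\\
 & & &$-1\mp j$&1&$g_\mp$&$\omega g_\pm$& $(2-g,\,2+g\pm\sqrt3g)/8$\\ \cline{2-8}
 &5&$-j$&$1+j$&$g_-$&$g_+$&$3$& $(1,0,0)$\\
 & & &$-1-j$&1&1&$1$& $(2,1,1)/5$\\
 & & &$1-j$&$g_+$&1&$\omega g_-$& $(2,\,4-g_+\pm\sqrt{9-3g_+})/10$\\
 & & &$-1+j$&1&$g_-$&$-\omega$& $(2,\,4-g_-\pm\sqrt{9-3g_-})/10$\\ \hline
\end{tabular}
\caption{Reflections in $PGL(2,q)$. Where $z$ has two signs, the upper one gives $g=g_+$ and the lower one $g=g_-$. In the last column, $\pm$ denotes two components of one triple.}
\label{tabpgl}
\end{table}

Three points need comment.

1) Consider $q=7$ and order 3. For $z=3$, the value $s=3$ gives $(1,0,0)$, and $s=\lambda$ gives series C with $(p,p')=(1/7,3/7)$. For $z=6$, the value $s=3$ is excluded because it makes (\ref{o3}) negative.

2) For order 5 we have taken $\tr T=g_+$, replacing $T$ by $T^2$ if necessary.

3) For order 7 we may take $T=\diag(\zeta,\zeta^2,\zeta^4)$ with $\zeta=e^{2\pi i/7}$. Squaring $T$ permutes cyclically both its eigenvalues and the three values of $z$, so it is enough to consider $z=5$. The identities
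\be
\sigma_1\sigma_2\sigma_3=7,\qquad \sum_k\frac1{\sigma_k}=2,\qquad
\frac{\zeta}{\sigma_3}+\frac{\zeta^2}{\sigma_1}+\frac{\zeta^4}{\sigma_2}=\lambda
\label{seven}
\ee
show that $x=(\sigma_1,\sigma_2,\sigma_3)/7$ solves (\ref{master}). The other two values of $z$ give its cyclic permutations.

It remains to treat the case in which $G_\ell$ is the Klein group, with elements $S_\alpha=2e_\alpha e_\alpha^\dagger-1$. For any two flavors, equal or not, $4|X_{\alpha\alpha'}|^2-1=\tr(S_\alpha\Theta S_{\alpha'}\Theta)$ is a real trace from (\ref{chars}). Suppose $X$ is not a block reflection. Then its off-diagonal elements are nonzero. On the diagonal, the first relation in (\ref{fricke}) restricts the trace to $0,1$ for $q=7$ and to $1,g_\pm$ for $q=9$. Each row of squared moduli is therefore a permutation of $(2,1,1)/4$ or, for $q=9$, of $(1,g_+^2,g_-^2)/4$.

For $q=7$ this leaves $x=(1,1,1)/4$ and $(2,1,1)/4$. For $q=9$ each row has an off-diagonal entry $1/4$, which leaves $(1,1,1)/4$ and $(1+g,1,1)/4$. All of these already appear in Table~\ref{tabpgl}.

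In summary, types (a)--(e) give exactly the series (\ref{series}) and Table~\ref{main}, and each triple has been realized in a finite group. This completes the proof of the classification.

\section{Predictions for the CP-violating phases}

Apart from the 33 isolated cases, a reflection from a finite group obeys one of three parameter-free conditions. In terms of $d_\alpha=|\sum_i\eta_iU_{\alpha i}^2|^2$ they are
\be
{\rm A}:\ d_\alpha=1\ \mbox{for some }\alpha,\qquad
{\rm B}:\ d_e=d_\mu=d_\tau,\qquad
{\rm C}:\ d_e+d_\mu+d_\tau=1 .
\ee

\subsection{Generalized $\mu-\tau$ reflection}

The relations $\phi_2=0$, $\phi_3=2\delta$ modulo $\pi$ of \cite{FS} mean that the three terms of the $\alpha=e$ sum in (\ref{sumrules}) can be aligned. They are thus equivalent to the existence of a reflection with $x_\mu=x_\tau=0$. In this case $\sin^22\theta_{23}\sin^2\delta=x_e$ \cite{CDGV}. By sec.~\ref{block}, the complete list of values that a finite group can impose is
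\be
\sin^22\theta_{23}\sin^2\delta=\sin^2\pi p,\quad \frac13,\quad\frac23,\quad
\frac{3\pm\sqrt5}6,\quad\frac{5\pm\sqrt5}{10},
\label{answer}
\ee
with rational $p$. This answers the question raised in \cite{CDGV}.

\subsection{Other reflections}

Let us absorb the factors $\sqrt{\eta_i}$ into $U$, which shifts $\phi_2$ and $\phi_3$ by multiples of $\pi$. Then $X=UU^T$, and $\Theta$ leaves each column of $U$ invariant.

For $X$ in the form (\ref{normal}), the invariant vectors are $y+ce^{i\psi}n$, with real $c$ and real $y\perp n$. Putting $\rho=c\sin\psi$, we obtain for the third column
\be
U_{\alpha3}=\epsilon_\alpha\sqrt{|U_{\alpha3}|^2-\rho^2n_\alpha^2}+i\rho n_\alpha,\qquad
\sum_\alpha n_\alpha\,\re U_{\alpha3}=\rho\cot\psi ,
\label{third}
\ee
where $\epsilon_\alpha=\pm1$ and the roots must be real. For given $\theta_{13}$ and $\theta_{23}$ this is one equation for $\rho$.

The first two columns are then fixed up to a real orthogonal transformation. We use the identity
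\be
|A^2+B^2|=\Big|\,|A|^2-|B|^2+2i\,\re(AB^*)\Big| ,
\label{ident}
\ee
in which a real rotation of $(A,B)$ rotates the complex number on the right. It shows that a given $\theta_{12}<\pi/4$ can be reached if and only if
\be
U_{e1}^2+U_{e2}^2=X_{ee}-U_{e3}^2
\label{Y}
\ee
has modulus at least $c_{13}^2\cos2\theta_{12}$. The triangle (\ref{Y}) then fixes the phases of $U_{e1}^2$ and $U_{e2}^2$ up to a twofold ambiguity. Finally, $\det U=\pm e^{i\psi}$, and the rephasing invariant formula of \cite{Yang} gives
\be
\delta=\arg\frac{U_{e1}U_{e2}U_{\mu3}U_{\tau3}}{U_{e3}}-\psi\pmod\pi .
\label{delta}
\ee

These equations can be solved in closed form for $x=(a,b,b)$ and $\theta_{23}=\pi/4$. We assume $a+b<1$ and $b>2\tan^2\theta_{13}$. The $e$ component of the invariance condition gives $\sqrt b\,|U_{\mu3}+U_{\tau3}|\le2s_{13}$, which excludes $\epsilon_\mu=\epsilon_\tau$. So $U_{\mu3}U_{\tau3}$ is real, and (\ref{third}) gives, up to a sign,
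\be
U_{e3}=s_{13}e^{i\chi},\qquad e^{i\chi}=\frac{\cos\psi+in_e^2\sin\psi}{\sqrt{1-a-b}} .
\ee
Here $a=(1-n_e^2)^2\sin^2\psi$ and $b=2n_e^2(1-n_e^2)\sin^2\psi$. The roots in (\ref{third}) are real if $b\tan^2\theta_{13}\le2(1-a-b)$. Using $X_{ee}=e^{2i\chi}-b\,e^{i(\psi+\chi)}/\sqrt{1-a-b}$ in (\ref{Y}) and (\ref{delta}), we find
\be
\pm e^{i\delta}\Big[\cos\frac{\phi_2}2-i\cos2\theta_{12}\sin\frac{\phi_2}2\Big]
=e^{i\kappa}-\frac{b}{c_{13}^2\sqrt{1-a-b}} ,
\label{closed}
\ee
where $\kappa=\chi-\psi$. The modulus of this equation gives $\phi_2$, and its argument gives $\delta$. Since $\chi=\arg U_{e1}-\delta+\phi_3/2$, the third phase is
\be
\phi_3=\delta+\frac{\phi_2}2+\kappa\pmod\pi,\qquad
\cos\kappa=\frac{1-a-b/2}{\sqrt{1-a-b}} .
\label{linear}
\ee
For these reflections, (\ref{linear}) takes the place of $\phi_3=2\delta$.

As an illustration, we evaluate (\ref{closed}) at $s_{12}^2=0.304$ and $s_{13}^2=0.0224$. Up to signs and multiples of $180^\circ$, the phases are as follows.
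\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Group & $(x_e,x_\mu,x_\tau)$ & $\phi_2$ & $\delta$\\ \hline
$\Sigma(168)$ & $(1,1,1)/4$ & $102^\circ$ & $16^\circ$ or $68^\circ$\\
$\Sigma(168)$ & $(2,1,1)/4$ & $101^\circ$ & $45^\circ$ or $84^\circ$\\
$\Sigma(168)$ & $(4,1,1)/9$ & $62^\circ$ & $35^\circ$ or $62^\circ$\\
$\Sigma(360)$ & $(2,1,1)/5$ & $88^\circ$ & $32^\circ$ or $73^\circ$\\ \hline
\end{tabular}
\end{center}
Thus some of the isolated reflections reproduce the measured $\theta_{12}$ and $\theta_{13}$ with an allowed $\theta_{23}$, and give a Dirac phase that is neither zero nor maximal. We do not claim that every admissible triple fits the data. For any given triple, this is decided by (\ref{third}) and (\ref{Y}).

\section{Two reflections and the solar mixing angle}

Suppose now that the finite group $\Gamma$ contains $G_\ell$ and two different reflections $\Theta$, $\Theta'$ of $m_\nu$. By (\ref{XU}) they commute, and up to a sign
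\be
\Theta'=S\Theta,\qquad S=2uu^\dagger-1 ,
\ee
where $u$ is a column of $U$. This is the $Z_2\times CP$ symmetry of \cite{FHZ}. We take the mixing angles in the region
\be
0.285\le s_{12}^2\le0.325,\qquad 0.0205\le s_{13}^2\le0.025,\qquad 0.41\le s_{23}^2\le0.59 ,
\label{window}
\ee
which contains the $3\sigma$ ranges of \cite{nufit} for both mass orderings.

We will show the following. {\it For any finite $\Gamma$, a mixing matrix in the region (\ref{window}) has the rows}
\be
\frac1{\sqrt3}\Big(\sqrt2\cos\vartheta_k,\ \ e^{i\phi/2},\ \ \sqrt2\sin\vartheta_k\Big)\,U_{23}(\theta),
\qquad \vartheta_k=\vartheta+\frac{2\pi k}3,\quad k=0,1,2,
\label{unique}
\ee
{\it up to permutations and phases of the rows and factors $\pm1,\pm i$ in the columns. Here $U_{23}(\theta)$ is an arbitrary real rotation, and $\vartheta$, $\phi$ are rational multiples of $\pi$.}

The pattern (\ref{unique}) is known from $\Delta(6n^2)$ \cite{HMM} and is case I(a) of \cite{YaoDing}. The new point is that no finite group gives another one.

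Let $p_\alpha=|u_\alpha|^2$. In the region (\ref{window}) no element of $U$ vanishes, and the standard parametrization gives
\be
\begin{array}{ll}
\mbox{first column:}& 0.658<p_e<0.701,\\
\mbox{second column:}& 0.277<p_e<0.319,\quad p_\mu,\,p_\tau>0.2,\\
\mbox{third column:}& 0.0205\le p_e\le0.025,\quad \sum_\alpha p_\alpha^2<0.496 .
\end{array}
\label{test}
\ee
We go through the types of sec.~\ref{types}.

In type (a), a flavor state is an eigenvector of $S$, so $u$ has a zero component. Types (c), (d) and (e) are excluded in the appendix.

In type (b), $u$ is either one of the $f_l$ or a combination of two of them with equal weights. In cases 1) and 2) of sec.~\ref{monomial}, $p$ then has a zero or is a permutation of $(2,1,1)/4$. In case 3), $u=f_l$ gives $p=(1,1,1)/3$. All of these violate (\ref{test}).

The remaining possibility is case 3) with $u$ a combination of $f_1$ and $f_2$. In the flavor basis $u_k=\sqrt{2/3}\cos\vartheta_k$, so $\sum p_\alpha^2=1/2$. By (\ref{test}) this sum is below $0.44$ for the second column and below $0.496$ for the third. Hence $u$ is the first column.

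Since $\Theta$ commutes with $S$, it fixes the axis $f_0$. One of $\Theta$, $\Theta'$ then exchanges $f_1$ and $f_2$ and has the form (\ref{XB}). Its invariant vectors orthogonal to $u$ are the real combinations of $e^{i\phi/2}f_0$ and the vector with components $\sqrt{2/3}\sin\vartheta_k$. This gives (\ref{unique}). The angles $\phi$ and $\vartheta$ are rational multiples of $\pi$ by sec.~\ref{monomial} and because $(TS)^2$ has finite order.

From (\ref{unique}) we have $|U_{e1}|^2\le2/3$, that is,
\be
\sin^2\theta_{12}\ \ge\ 1-\frac{2}{3c_{13}^2}\ >\ 0.316 .
\label{bound}
\ee
For $s_{13}^2=0.0224$ the bound is $0.318$. This is about $2.6\sigma$ above the fitted value $0.3039^{+0.0054}_{-0.0055}$ \cite{nufit}.

\section{Conclusion}

We have determined all generalized reflection symmetries of the neutrino mass matrix that can belong to a finite group together with a symmetry distinguishing the charged leptons. They form the three series (\ref{series}) and the 33 isolated cases of Table~\ref{main}. Each imposes the three exact sum rules (\ref{sumrules}).

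For the reflection of Farzan and Smirnov, the possible values of $\sin2\theta_{23}|\sin\delta|$ follow from (\ref{answer}). Other admissible reflections give nontrivial Majorana phases and different relations among the phases, such as (\ref{closed}) and (\ref{linear}). Since the series are dense in continuous families, finiteness alone does not select a value of $\delta$. A prediction requires a choice of group.

If the group contains two reflections, the data leave only the family (\ref{unique}), with the bound (\ref{bound}). Should the present central value of $\theta_{12}$ be confirmed with higher precision, a finite group could contain at most one reflection of $m_\nu$, and that reflection would have to be on our list. These statements refer to exact residual symmetries of three massive Majorana neutrinos. Symmetry breaking and renormalization effects depend on the model and have not been included.

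\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we show that two reflections in a group of type (c), (d) or (e) are incompatible with (\ref{window}).

We first list the possible columns by the method of \cite{HS}. Those close to the data are known from scans \cite{JP,Dutta}. If $G_\ell$ is the Klein group, each $4p_\alpha-1=\tr(S_\alpha S)$ is a real trace. Then $p_\alpha\in\{0,\,0.095,\,0.25,\,0.5,\,0.655,\,1\}$, which violates (\ref{test}). If $T=T_6$, both $T$ and $S$ permute the axes $f_l$, and the column was excluded in the discussion of type (b). Otherwise we use
\be
v\equiv\tr(TS)=2\sum_\alpha t_\alpha p_\alpha-\tr T .
\ee
Up to a power of $\omega$, $v$ is one of the traces (\ref{chars}) or, for $T$ of order 3 in type (d), equals $-e^{\pm2\pi i/9}$. We omit columns with a zero.

\begin{itemize}
\item Order 3. Here $p_\alpha=[1+\re(t_\alpha^*v)]/3$. The columns are $(1,1,1)/3$, $(4,1,1)/6$, $(0.873,0.064,0.064)$, $(0.127,0.436,0.436)$, $(0.167,0.799,0.035)$ and $(0.078,0.275,0.647)$. The column $(4,1,1)/6$ requires $TS$ of order 4, which happens only in type (e).

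\item Order 4. Here $p_0=(1+\re v)/2$ and $p_+-p_-=\im v/2$. Moreover $4p_0-1=\tr(T^2S)$ must be a real trace. This leaves $(2,1,1)/4$, $(0.25,0.592,0.158)$, $(0.25,0.706,0.044)$, $(0.095,0.803,0.102)$ and $(0.655,0.307,0.039)$.

\item Order 5. Here $p_0=(1+\re v)/(3-g_+)$ and $p_+-p_-=\im v/(2\sin72^\circ)$. Positivity leaves $(0.724,0.138,0.138)$, $(0.276,0.362,0.362)$, $(0.362,0.547,0.091)$ and $(0.138,0.799,0.063)$.

\item Order 7. The normalizer of $\langle T\rangle$ in $\Sigma(168)$ has order 21 and permutes the flavors cyclically. It acts transitively on the 21 involutions, whose centralizers have order 8. For one of them $TS$ has order 3, so $v=0$. By (\ref{seven}), $p$ is a cyclic permutation of
\be
\tfrac12\big(\sigma_1^{-1},\sigma_2^{-1},\sigma_3^{-1}\big)=(0.6640,\,0.2045,\,0.1315).
\label{col7}
\ee
\end{itemize}

Only $(4,1,1)/6$ and (\ref{col7}) pass the test (\ref{test}), both as the first column. To exclude them we use the two reflections. Their diagonal elements are $U_{\alpha1}^2\pm(U_{\alpha2}^2+U_{\alpha3}^2)$. By (\ref{ident}),
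\be
d_\alpha+d'_\alpha=2p_\alpha^2+2|Z_\alpha|^2,\qquad
Z_\alpha=|U_{\alpha2}|^2-|U_{\alpha3}|^2+2i\,\re(U_{\alpha2}U_{\alpha3}^*).
\label{dd}
\ee
Unitarity gives $\sum_\alpha Z_\alpha=0$. Also $\re Z_e=1-p_e-2s_{13}^2$ and $|Z_e|\le1-p_e$.

1) For $p=(4,1,1)/6$, these relations require
\be
1.049<d_e+d_e'<1.112 .
\label{range}
\ee
For $T$ of order 3 we have $d_\alpha=x_\alpha+r/3$.

If $q=7$, we take $T$ in $\Sigma(168)\subset SU(3)$, so that $v=1$ and $t_e=1$. Table~\ref{tabpgl} and the case $z=0$ give $d_e\in\{2/9,\,4/9,\,7/9,\,1\}$.

If $q=9$, the case $z=0$ does not occur. It would make $\hat T$ and $\hat\Theta$ simultaneously triangular, and then $\det\hat\Theta=-\hat\Theta_{11}^2$ would be a square. The table gives $9d_e\in\{5+2g,\,2+2g,\,5-g\}$, that is,
$$d_e\in\{0.085,\ 0.376,\ 0.418,\ 0.582,\ 0.624,\ 0.915\}.$$
In neither list do two values, equal or not, have a sum in the range (\ref{range}).

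2) For the column (\ref{col7}) we may order the flavors as written, since (\ref{window}) is symmetric under $\mu\leftrightarrow\tau$. By sec.~\ref{pgl}, each reflection either has $x=0$, or has $d=x$ equal to a cyclic permutation of $(\sigma_1,\sigma_2,\sigma_3)/7=(0.108,0.349,0.543)$.

If one of them has $x=0$, CP is conserved and $\cos\delta=\pm1$. Consider
\be
p_\mu-p_\tau=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
\ee
The value of $p_e$ implies $0.3189<s_{12}^2<0.3222$. The modulus of the second term then exceeds $0.131$, and that of the first is below $0.056$. This contradicts $p_\mu-p_\tau=0.073$.

Otherwise, $\re Z_e\ge0.286$ and (\ref{dd}) give $d_e+d'_e>1.04$. This forces $d=d'=(\sigma_3,\sigma_1,\sigma_2)/7$, and hence
\be
(|Z_e|,|Z_\mu|,|Z_\tau|)=(0.320,\,0.256,\,0.576).
\ee
Since the $Z_\alpha$ sum to zero, the angle between $Z_e$ and $Z_\mu$ is below $10^\circ$, allowing for rounding. Also $|\arg Z_e|<27^\circ$. Therefore $\re Z_\mu>0.2$ and $|U_{\mu3}|^2=(1-p_\mu-\re Z_\mu)/2<0.3$, which is outside (\ref{window}).

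\end{document}
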